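\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\bl}{\mathbf l}
\newcommand{\bF}{\mathbf F}
\newcommand{\bX}{\mathbf X}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Simulation of jet quenching and medium response\\ without a sign problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Monte-Carlo method is constructed that follows the energy of a hard gluon through radiative and collisional loss until it thermalizes in a gluon plasma. The method solves the linearized kinetic equation with the full Landau--Pomeranchuk--Migdal splitting rate, merging, Bose enhancement, and leading-logarithmic elastic scattering with recoil. Branching algorithms for such equations need a growing population of particles and holes. Here an event contains at most three particles, with weights $1$, $3/4$ and $-3/4$, for any jet energy and any time. The construction rests on an inequality, proved analytically, between the splitting and merging rates. It also shows that a jet never depletes an energy shell of the plasma or any part of the forward hemisphere.
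\end{abstract}

\section{Introduction}

Jets probe the quark-gluon plasma through the energy that they lose in it and through the way that this energy reappears as soft particles. The generator PYQUEN of Lokhtin and Snigirev~\cite{LS} follows a hard parton from one rescattering to the next and applies a radiative and a collisional loss at each. The quenched jets are then added to an independently generated thermal state, so the medium does not respond to them.

Later generators have better rates~\cite{martini,jewel}, and the LBT model also transports the recoiling partons and the holes that they leave~\cite{lbt}. The weak-coupling framework for this response is the kinetic theory of Arnold, Moore and Yaffe (AMY)~\cite{amy}, linearized around equilibrium. It has been solved on momentum grids~\cite{HT,SS,MSS}. Soudi and Takacs have recently turned it into a parton shower that reaches thermal equilibrium~\cite{ST}. In their shower, holes and merging are represented by negative weights.

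In a simulation of this kind a collision replaces one particle by two or three, and all of them must be followed. The population grows exponentially with time, while the signed sum that it represents stays finite. The thermal part of the answer, which is the medium response, is thus a small difference of large numbers.

This paper removes that sign problem for a homogeneous gluon plasma with small-angle elastic scattering. Isotropic perturbations then obey the gluon equation of Schlichting and Soudi~\cite{SS}. We show that, for the full AMY rate, the negative merging term is always smaller than the splitting term that connects the same two energies. We also show that elastic recoil is equivalent to a random resetting of one tagged particle. Together these facts give an algorithm without branching whose statistical error is bounded uniformly in time. To our knowledge neither the inequality nor the algorithm was known.

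Two of the ideas have precedents. Following one quantum of energy through a cascade is the tagged-fragment method of fragmentation theory~\cite{bertoin}. A positive net kernel is known for three-wave collisions in a Bose condensate, where it is an explicit difference of inverse hyperbolic sines~\cite{bose}. The AMY rate has no closed form, and proving positivity for it is the main task below.

\section{Physics model and simulation procedure}

The temperature is set to $T=1$. Write $\bp=p\bv$ with $|\bv|=1$, and put $n_p=1/(e^p-1)$, $w=n_p(1+n_p)$ and
\begin{equation}\label{S}
\mu(p)=p^2w,\qquad
S(p)=-\frac{\mu'}{2\mu}=\frac12\coth\frac p2-\frac1p=\sum_{j\ge1}\frac{2p}{p^2+4\pi^2j^2},\qquad
Z=\int_0^\infty\!\mu\,dp=\frac{\pi^2}3 .
\end{equation}
The jet and the response together form a perturbation $\delta f(t,\bp)=w\chi$ of the gluon distribution, integrated over space. For every test function $\psi$ it obeys
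\begin{equation}\label{kin}
\frac d{dt}\int d^3p\;\psi\,\delta f=-Q(\psi,\chi),\qquad Q=Q_{\rm el}+Q_{\rm rad},
\end{equation}
where the symmetric bilinear forms are given by
\begin{align}
Q_{\rm el}(\chi,\chi)&=\kappa\int d^3p\,w|\nabla\chi|^2-\frac\kappa{4\pi Z}\Big[\Big(\int d^3p\,w\,\bv\cdot\nabla\chi\Big)^2+\Big|\int d^3p\,w\nabla\chi\Big|^2\Big],\label{Qel}\\
Q_{\rm rad}(\chi,\chi)&=\frac12\int d\Omega_{\bv}\int_0^\infty\!\!\int_0^\infty dk\,dq\;W(k,q)\,\big[\chi((k+q)\bv)-\chi(k\bv)-\chi(q\bv)\big]^2 .\label{Qrad}
\end{align}
Equation~\eqref{Qel} is the leading-logarithmic elastic operator of Hong and Teaney~\cite{HT}, with $\kappa=\hat q/4\ge0$ arbitrary. Its last two terms describe recoil and restore energy and momentum conservation. Equation~\eqref{Qrad} contains splitting and merging with all Bose factors.

The boundary condition is $\chi(0)=0$~\cite{HT}. Accordingly, test functions are smooth with compact support away from $\bp=0$. By the solution of~\eqref{kin} we mean the semigroup generated by the closure of $Q$ from these functions.

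With $p=k+q$, $z=k/p$ and $\omega=kq/p$, the equilibrium splitting flux is
\begin{equation}\label{W}
W(k,q)=p\,\frac{d\Gamma}{dz}\,n_kn_q(1+n_p),\qquad
\frac{d\Gamma}{dz}=\frac{\alpha_sP(z)}{4\omega^2}\int\frac{d^2h}{(2\pi)^2}\,{\rm Re}\,[2\bh\cdot\bF(\bh)] .
\end{equation}
Here $P=2N_c(1-z+z^2)^2/[z(1-z)]$, and $\bF$ solves the AMY equation~\cite{amy,SS} with the hard-thermal-loop kernel~\cite{agz}:
\begin{equation}\label{amy}
2\bh=i\,\frac{h^2+M^2}{2\omega}\bF(\bh)+\frac{g^2N_c}2\int\frac{d^2l}{(2\pi)^2}\frac{m_D^2}{l^2(l^2+m_D^2)}\sum_{c=1,\,z,\,1-z}\big[\bF(\bh)-\bF(\bh-c\bl)\big].
\end{equation}
The masses are $m_D^2=g^2N_c/3$ and $M^2=m_D^2(1-z+z^2)/2$. This rate includes any number of rescatterings and covers both the Bethe--Heitler and the Landau--Pomeranchuk--Migdal regimes.

Two energies $k<p$ are connected by the splitting $p\to k+(p-k)$ and by the merging $p+k\to(p+k)$. Define the net flux and a jump rate by
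\begin{equation}\label{H}
H(p,k)=H(k,p)=W(k,p-k)-W(k,p)\quad(k<p),\qquad r(p,k)=\frac{k\,H(p,k)}{p\,\mu(p)} .
\end{equation}
For $k,\,p-k\gg1$ the rate $r$ reduces to the energy-weighted splitting rate $(k/p)\,d\Gamma/dk$.

\begin{theorem}\label{t1}
For the rate \eqref{W}--\eqref{amy}, $\partial_qW(k,q)<0$ for all $k,q>0$. Hence $r(p,k)>0$ for all $p\ne k$.
\end{theorem}

Recoil enters through two rates and two probability densities on $(0,\infty)$:
\begin{equation}\label{lam}
\lambda_0=\frac{2S(p)}p,\qquad \lambda_1=\lambda_0+\frac2{p^2},\qquad
\nu_\ell(p)=\frac{p^2\mu\,\lambda_\ell}{(2\ell+1)Z}\quad(\ell=0,1).
\end{equation}
Their normalization follows from $\int p^2\mu\lambda_0\,dp=-\int p\mu'\,dp=Z$.

Let $e(t,\bp)=p\,\delta f$ be the energy distribution, normalized to $\int e\,d^3p=1$. One event is generated as follows.
\begin{enumerate}
\item Draw $\bp_0=p_0\bv_0$ from $e(0,\cdot)$.
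\item Evolve a momentum $\bX$ from $\bp_0$. It moves by the Langevin equation $d\bp=-2\kappa S(p)\bv\,dt+\sqrt{2\kappa}\,d\mathbf B$, where $\mathbf B$ is a standard Brownian motion. It jumps from $p\bv$ to $k\bv$ at the rate $r(p,k)\,dk$. At the rate $\kappa\lambda_0(p)$ it is reset to an isotropic direction and an energy drawn from $\nu_0$.
\item Evolve an energy $Y$ from $p_0$. Between resets it follows the same law as $|\bX|$. Its resets occur at the rate $\kappa\lambda_1(Y)$, and the new energy is drawn from $\nu_1$.
\item At time $t$, record $\bX_t$ with weight $1$. If $Y$ has been reset at least once, draw $\bv$ with density $\max(\bv\cdot\bv_0,0)/\pi$. Then also record $Y_t\bv$ with weight $3/4$ and $-Y_t\bv$ with weight $-3/4$.
\end{enumerate}

\begin{theorem}\label{t2}
Let $e(0,\cdot)\ge0$ and $\int e(0,\bp)^2\mu^{-1}d^3p<\infty$. For every bounded function $O$ and every $t\ge0$, the solution of \eqref{kin} satisfies
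\begin{equation}\label{main}
\int d^3p\;O(\bp)\,e(t,\bp)=\mathbb E\Big[O(\bX_t)+\tfrac34\,\mathbf 1_{\{Y\ {\rm reset}\}}\big(O(Y_t\bv)-O(-Y_t\bv)\big)\Big].
\end{equation}
The root-mean-square error of an average over $N$ events is therefore at most $\frac52\sup|O|/\sqrt N$, whatever the time, the jet energy and the coupling.
\end{theorem}

The weights are fractions of the jet energy, and they add up to one in every event.

\section{Positivity of the jump rate}

In this section $k$ is fixed, $p=k+q$, and a dot denotes $\partial_q$. Put
\[
D=k^2+kq+q^2,\qquad \rho=\frac D{pq}=1+\frac{k^2}{pq},\qquad (a_1,a_2,a_3)=\frac{(p^2,q^2,k^2)}D .
\]
Then $D\ge\frac34p^2$ and $\sum a_i=\sum a_i^2=2$.

{\em Reduction to a radial equation.} We use the impact-parameter form of \eqref{amy}~\cite{agmz}. The source $2\bh$ becomes $-2i\nabla\delta(\bb)$. The substitution $\bF=(2\omega/\pi)\,u(y)\,\bb/b^2$, with $y=M^2b^2/4$, gives
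\begin{equation}\label{ode}
yu''=(1-iU)u,\quad u(0)=1,\quad u(\infty)=0,\qquad
U=\frac{3k}{2\pi\rho}\,\Sigma,\quad \Sigma=\sum_{i=1}^3V(2a_iy),
\end{equation}
where
\begin{equation}\label{V}
V(s)=\int_0^\infty\frac{1-J_0(2\sqrt{s\tau})}{\tau(1+\tau)}\,d\tau=\int_0^\infty(1-e^{-x})(1-e^{-s/x})\frac{dx}x .
\end{equation}
The second expression follows from $1/[\tau(1+\tau)]=\int_0^\infty(1-e^{-x})e^{-x\tau}dx$. The coupling has dropped out of \eqref{ode}.

The integral in \eqref{W} equals $2\,{\rm Im}\,\nabla\cdot\bF(0)=(2\omega/\pi)M^2\Phi$, with $\Phi={\rm Im}\,u'(0)$. Hence
\begin{equation}\label{Wform}
W=\frac{\alpha_sN_cm_D^2}{16\pi}\,\frac{\rho^3\,\Phi}{k^2\sinh(k/2)}\;\frac q{\sinh(q/2)}\;\frac p{\sinh(p/2)} .
\end{equation}

The second form of \eqref{V} shows that $V(0)=0$, $V'>0$, $V''<0$ and $V'''>0$. In the first form we use $1+\tau\ge2\sqrt\tau$ and $\int_0^\infty(1-J_0(x))x^{-2}dx=1$ to get $V(s)\le2\sqrt s$. Since $\sum\sqrt{a_i}=2p/\sqrt D\le4/\sqrt3$, it follows that
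\begin{equation}\label{U}
0\le U\le A\sqrt y,\qquad A=\frac{4\sqrt6}\pi\,\frac k\rho .
\end{equation}
By concavity, $U/y$ is decreasing.

{\em The phase of the solution.} Write $u=Re^{i\vartheta}$ with $\vartheta(0)=0$. Let $\langle\cdots\rangle$ denote the normalized average over $y>0$ with weight $UR^2/y$.

\begin{lemma}
One has $\Phi=\int_0^\infty UR^2\,dy/y$, $\ 0<\Phi\le2.89\,k/\rho$, $\ \vartheta\ge0$ and $\langle\vartheta\rangle\le1.74\,k$.
\end{lemma}

\begin{proof}
Multiply \eqref{ode} by $\bar u/y$, take the imaginary part and integrate from $y$ to infinity:
\begin{equation}\label{flux}
R^2\vartheta'(y)={\rm Im}\,(\bar uu')=\int_y^\infty UR^2\,\frac{ds}s>0 .
\end{equation}
So $u$ has no zeros, $\vartheta$ increases, and $\Phi=\vartheta'(0)$ is the stated integral.

The solution for $U=0$ is $u_0(y)=\beta(2\sqrt y)$, where $\beta(x)=xK_1(x)$. The modulus obeys $R''=(1/y+\vartheta'^2)R$, so $(R'u_0-Ru_0')'=\vartheta'^2Ru_0\ge0$. This Wronskian vanishes at infinity and is therefore non-positive. Thus $R/u_0$ is non-increasing.

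The function $\beta(x)=\int_0^\infty e^{-\sqrt{x^2+s^2}}ds$ is log-concave, because integrating a log-concave function over one variable preserves log-concavity~\cite{prekopa}. As $\beta(0)=1$, this gives $\beta(x+s)\le\beta(x)\beta(s)$. We also need the integrals~\cite[6.576.4]{GR}
\[
\int_0^\infty\beta^2dx=\frac{3\pi^2}{32},\qquad \int_0^\infty u_0^2\,dy=\frac13,\qquad \int_0^\infty y\,u_0^2\,dy=\frac15 .
\]
From \eqref{U} and \eqref{flux}, with $x=2\sqrt y$,
\[
\vartheta'(y)\le A\int_y^\infty\frac{u_0(s)^2}{u_0(y)^2}\frac{ds}{\sqrt s}
=A\int_0^\infty\frac{\beta(x+s)^2}{\beta(x)^2}\,ds\le\frac{3\pi^2}{32}A=\frac{3\sqrt6\,\pi}8\,\frac k\rho<2.89\,\frac k\rho .
\]
This bounds $\Phi$ and gives $\vartheta\le2.89\,ky$.

The weight $UR^2/y$ is $u_0^2$ times the non-increasing function $(U/y)(R/u_0)^2$. By Chebyshev's integral inequality, $\langle y\rangle\le\int yu_0^2\,dy/\int u_0^2\,dy=3/5$. Therefore $\langle\vartheta\rangle\le1.74\,k$.
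\end{proof}

{\em Dependence on $q$.} Let $u_1,u_2$ solve \eqref{ode} for two values of $q$. Integrating the identity $(u_1u_2'-u_1'u_2)'=-i(U_2-U_1)u_1u_2/y$ gives
\[
\Phi_2-\Phi_1={\rm Re}\int_0^\infty(U_2-U_1)\,u_1u_2\,\frac{dy}y .
\]
The bound $|u|\le u_0$ lets us pass to the derivative. Define
\[
\eta=-\frac{\dot\rho}\rho=\frac{(p+q)k^2}{pqD},\qquad \xi(y)=-\frac{\dot\Sigma}\Sigma .
\]
Then $\dot U=(\eta-\xi)U$, and \eqref{Wform} gives the exact formula
\begin{equation}\label{der}
\frac{\dot W}W=-3\eta-S(p)-S(q)+\big\langle(\eta-\xi)\cos2\vartheta\big\rangle .
\end{equation}
We shall also use
\begin{equation}\label{adot}
\frac{\dot a_1}{a_1}=\frac{k(k-q)}{pD},\qquad \frac{\dot a_2}{a_2}=\frac{k(2k+q)}{qD},\qquad \frac{\dot a_3}{a_3}=-\frac{p+q}D .
\end{equation}
Put $G(a)=\partial_aV(2ay)$, so that $\dot\Sigma=\sum\dot a_iG(a_i)$. The function $G$ is positive, decreasing and convex, and $aG(a)\le V(2ay)$.

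\begin{proof}[Proof of Theorem~\ref{t1}]
{\em Case $q\le k$.} All three ratios in \eqref{adot} have modulus at most $2\eta$. For the third, this follows from $pq\le2k^2$. For the second, it is the inequality $(2k+q)(k+q)\le2k(k+2q)$, which is equivalent to $q\le k$. The first lies between zero and the second. Hence $|\xi|\le2\eta$, and \eqref{der} gives $\dot W/W\le-S(p)-S(q)<0$.

{\em Case $q\ge k$.} Now $a_3\le a_2\le a_1$, $\dot a_1\le0$, $\dot a_3<0$ and $\dot a_2>0$. Differentiating $\sum a_i=\sum a_i^2=2$ gives
\[
\dot a_2=|\dot a_1|+|\dot a_3|,\qquad \dot a_2a_2=|\dot a_1|a_1+|\dot a_3|a_3 .
\]
So $a_2$ is a weighted mean of $a_1$ and $a_3$, and the convexity of $G$ gives $\dot\Sigma\le0$. Moreover $|\dot a_1|G(a_1)\le\dot a_2G(a_2)$, which gives
\[
-\dot\Sigma\le|\dot a_3|G(a_3)\le\frac{p+q}D\,V(2a_3y)\le\frac{p+q}{3D}\,\Sigma .
\]
Thus $0\le\xi\le\xi_0$, where $\xi_0=(p+q)/(3D)$.

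For $\vartheta\ge0$ we have $-\cos2\vartheta\le\sin^2\vartheta\le\min(1,\vartheta)$. By the Lemma, the average in \eqref{der} is at most $\eta+\xi_0\min(1,1.74k)$. Consequently
\[
-\frac{\dot W}{\xi_0W}\ge\frac{6k^2}{pq}+3D\,\frac{S(p)+S(q)}{p+q}-\min(1,1.74k).
\]
By \eqref{S}, $S(x)/x$ is decreasing, so $[S(p)+S(q)]/(p+q)\ge S(p)/p$. It remains to show that
\begin{equation}\label{last}
\frac{6k^2}{p^2}+\frac94\,pS(p)>\min(1,1.74k).
\end{equation}
The series in \eqref{S} gives $S(p)/p\ge1/[12(1+p^2/4\pi^2)]$, which exceeds $1/14$ for $p\le5/2$. In this range the left side of \eqref{last} is at least
\[
\frac{6k^2}{p^2}+\frac{9p^2}{56}\ge2\sqrt{\frac{27}{28}}\,k>1.96\,k .
\]
Since $pS(p)$ increases, for $p\ge5/2$ its second term alone is at least $\frac9{56}\cdot\frac{25}4=\frac{225}{224}>1$.
\end{proof}

Two further bounds will be needed. First, \eqref{Wform}, the Lemma and the symmetry $W(k,q)=W(q,k)$ give, for some constant $C$,
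\begin{equation}\label{Wb}
W(k,q)\le C\,\frac{(1+k+q)^3e^{-k-q}}{\min(k,q)^2} .
\end{equation}
Second, for $q\ge k$ equation \eqref{der} gives $|\dot W/W|\le1+4\eta+\xi_0\le1+7/(k+q)$. Integrating over $q$ yields
\begin{equation}\label{Hb}
H(p,k)\le k\,(1+7/p)\,W(k,p-k)\qquad(k\le p/2).
\end{equation}

\section{Exactness of the simulation}

Put $\chi=p\phi$, so that $e=\mu\phi$. Equation~\eqref{kin} is then the evolution generated by the form $\cE(\phi)=Q(p\phi,p\phi)$ in $L^2(\mu\,d^3p)$.

{\em Radiation.} Along a fixed ray write $\phi_k=\phi(k\bv)$. For $p=k+q$ there is the algebraic identity
\[
(p\phi_p-k\phi_k-q\phi_q)^2=kp\,(\phi_p-\phi_k)^2+qp\,(\phi_p-\phi_q)^2-kq\,(\phi_k-\phi_q)^2 .
\]
Insert it in \eqref{Qrad}, with the integration restricted at first to $k,q>\epsilon$. The first two terms are equal by symmetry. In the third term, call the larger energy $p$ and the smaller one $k$. The result is
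\[
\iint_{k>\epsilon,\ p-k>\epsilon}\!\!kp\,H(p,k)(\phi_p-\phi_k)^2\,dk\,dp\;-\iint_{k>\epsilon,\ 0<p-k<\epsilon}\!\!kp\,W(k,p)(\phi_p-\phi_k)^2\,dk\,dp .
\]
By \eqref{Wb}, the second integral is $O(\epsilon^3)$. The unrestricted integral \eqref{Qrad} converges, again by \eqref{Wb}, because its bracket is at most $2\min(k,q)$ times the Lipschitz constant of $\chi$. Since $H>0$, monotone convergence gives
\begin{equation}\label{Erad}
\cE_{\rm rad}(\phi)=\frac12\int d\Omega\int p^2\mu(p)\,dp\int dk\;r(p,k)\,(\phi_p-\phi_k)^2 .
\end{equation}

{\em Elastic scattering.} Integration by parts, with $\mu'=-p\lambda_0\mu$ and $w'=-p\lambda_1w$, gives
\[
\int w|\nabla\chi|^2=\int\mu\big(|\nabla\phi|^2+\lambda_0\phi^2\big),\qquad
\int w\,\bv\cdot\nabla\chi=\int\mu\lambda_0\phi,\qquad
\int w\nabla\chi=\int\mu\lambda_1\bv\phi ,
\]
where all integrals are over $d^3p$. Since $\int\mu\lambda_0\,d^3p=4\pi Z$, we obtain
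\begin{align}
\cE(\phi)&=\cE_X(\phi)-\frac\kappa{4\pi Z}\Big|\int\mu\lambda_1\bv\phi\,d^3p\Big|^2,\label{split}\\
\cE_X(\phi)&=\kappa\int\mu|\nabla\phi|^2d^3p+\frac\kappa{8\pi Z}\iint(\mu\lambda_0)(p)\,(\mu\lambda_0)(k)\,\big[\phi(\bp)-\phi(\mathbf k)\big]^2d^3p\,d^3k+\cE_{\rm rad}(\phi).\label{EX}
\end{align}

\begin{proof}[Proof of Theorem~\ref{t2}]
We use two standard facts~\cite[Secs.~1.2, 1.6, 3.1, 7.2]{FOT}. A sum of a diffusion form and of jump forms with non-negative symmetric rates, such as \eqref{EX}, is closable, and its closure generates a reversible Markov process with that diffusion and those jumps. This process has infinite lifetime if there are test functions $0\le\theta_\epsilon\le1$ that tend to $1$ and whose form tends to zero.

By Theorem~\ref{t1} the first fact applies to $\cE_X$. Its three terms are the Langevin motion, the resets and the jumps of step~2.

Both $\cE$ and $\cE_X$ are rotation invariant, and by \eqref{split} they agree on all partial waves with $\ell\ne1$. Let $\phi$ be $\varphi(p)$ times a real normalized harmonic with $\ell=1$. The angular gradient adds $2/p^2$ to $\lambda_0$, so
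\begin{align}
\cE_X(\phi)&=\kappa\int p^2\mu\,\big(\varphi'^2+\lambda_1\varphi^2\big)\,dp+\cE_{\rm rad}(\phi),\label{X1}\\
\cE(\phi)&=\cE_X(\phi)-\frac\kappa{3Z}\Big(\int p^2\mu\lambda_1\varphi\,dp\Big)^2\nonumber\\
&=\kappa\int p^2\mu\,\varphi'^2dp+\frac{3Z\kappa}2\iint\nu_1(p)\nu_1(k)\,[\varphi(p)-\varphi(k)]^2dp\,dk+\cE_{\rm rad}(\phi).\label{Y}
\end{align}
Thus \eqref{Y} is the form of the process $Y$ of step~3. Equation~\eqref{X1} is the form of the same process killed at its first reset.

To check the lifetimes, take a radial $\theta_\epsilon$ that rises from $0$ to $1$ on $[\epsilon,2\epsilon]$ and falls back to $0$ on $[1/\epsilon,1/\epsilon+1]$. The diffusion and reset terms of \eqref{EX} and \eqref{Y} are $O(\epsilon)$. The bracket in \eqref{Qrad} for $\chi=p\theta_\epsilon$ vanishes unless $\min(k,q)<2\epsilon$ or $k+q>1/\epsilon$. So by \eqref{Wb} the radiative term is $O(\epsilon)$ as well.

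It follows that the Green function of \eqref{kin} differs from the law of $\bX_t$ only in the wave $\ell=1$. There the difference comes from the paths of $Y$ with at least one reset. The projector on $\ell=1$ has the kernel $3\,\bv\cdot\bv_0/4\pi$, so for given $\bp_0$
\begin{equation}\label{green}
e(t,\bp)\,d^3p=\mathbb P(\bX_t\in d^3p)+\frac3{4\pi}\,(\bv\cdot\bv_0)\,d\Omega_{\bv}\;\mathbb P(Y_t\in dp,\ Y\ {\rm reset}).
\end{equation}
Pairing $\bv$ with $-\bv$ in the last term and averaging over $\bp_0$ gives \eqref{main}. The quantity averaged in \eqref{main} is at most $\frac52\sup|O|$ in modulus, which gives the error bound.
\end{proof}

{\em Short jumps.} The rate $r(p,k)$ is not integrable at $k=p$. The usual cut on the softer gluon should not be used, because it leaves the negative term of \eqref{H} uncompensated for $|p-k|<\epsilon$. Instead, as is done for L\'evy processes~\cite{AR}, one replaces the jumps with $|p-k|<\epsilon$ by a radial diffusion with the form
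\[
\int d\Omega\int d_\epsilon(s)\,(\partial_s\phi)^2ds,\qquad
d_\epsilon(s)=\iint_{k<s<p,\ p-k<\epsilon}kp\,(p-k)\,H(p,k)\,dk\,dp .
\]
By \eqref{Wb} and \eqref{Hb}, $d_\epsilon$ is finite and so is the total rate of the remaining jumps. The structure \eqref{split}--\eqref{Y} is unchanged. Hence the weights, the conservation laws and the error bound hold for every $\epsilon$.

By the inequality $(\phi_p-\phi_k)^2\le(p-k)\int_k^p(\partial_s\phi)^2ds$, the modified forms decrease to $\cE$ as $\epsilon\to0$. For a decreasing family of closed non-negative forms with a closable limit, the semigroups converge strongly to that of the closure~\cite{simon}. The modified algorithm therefore converges to the solution of \eqref{kin}.

\section{Jet quenching in a gluon plasma}

Equation~\eqref{green} has several consequences for a jet of direction $\bv_0$. Below, $\theta$ is the angle between a momentum and $\bv_0$.

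{\em Energy spectrum.} The dipole term in \eqref{green} integrates to zero over angles. The energy spectrum of the jet and its response is thus the law of $|\bX_t|$, and one particle of unit weight samples it. In particular, the spectrum is non-negative at all energies and times. The holes never outweigh the particles in any energy shell.

{\em Position of the diffusion wake.} Both terms of \eqref{green} are non-negative for $\theta\le\pi/2$. Hence $\delta f\ge0$ throughout the forward hemisphere, at all times. The total depleted energy is at most $3/4$ of the jet energy.

For $\kappa>0$ the hemisphere cannot be enlarged. At $t=0$ and away from the initial ray,
\[
\partial_te=\frac{\kappa\,\mu(p)}{4\pi Z}\big[\lambda_0(p_0)\lambda_0(p)+\lambda_1(p_0)\lambda_1(p)\cos\theta\big].
\]
Since $\lambda_0\le1/6$ and $\lambda_1>2/p^2$, this is negative at any fixed $\theta>\pi/2$ for small enough $p$. Some negative weight is therefore unavoidable in an angle-resolved simulation.

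{\em Energy outside a cone.} Let $\theta_t$ be the angle of $\bX_t$. By \eqref{X1}, $\mathbb E\cos\theta_t$ is the probability that $Y$ has not been reset. Integrating \eqref{green} gives the energy fraction outside a cone of half-angle $\Theta$:
\begin{equation}
\frac{E_{\rm out}(\Theta,t)}E=\mathbb P(\theta_t>\Theta)-\frac34\,\sin^2\Theta\;\mathbb E\,(1-\cos\theta_t).
\end{equation}
The last term is the energy that momentum conservation returns to the cone. The out-of-cone loss, with the whole medium response included, is thus obtained from the single trajectory $\bX$.

{\em Showers and cooling media.} By linearity, the gluons of a vacuum shower are treated by drawing $\bp_0$ from their energy distribution. Suppose also that the temperature is changed in steps while $\delta f$ is held fixed, as in the local-temperature prescription of event generators. The propagators then compose in each partial wave, and \eqref{main} holds with all rates taken at the current temperature.

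{\em Role of Bose statistics.} Theorem~\ref{t1} does not follow from detailed balance alone. In the harmonic approximation, $p\,d\Gamma/dz\propto pq\,k^{-3/2}\rho^{5/2}$. With Bose factors this gives $\dot W/W=-\frac52\eta-S(p)-S(q)<0$, so the method applies to this rate too. With Boltzmann factors it gives $\dot W/W=1/p+1/q-1-\frac52\eta$, which is positive for $k\ll q<2$. For quarks the analogue of $\mu(p)$ increases at small $p$, and the analogue of $\lambda_0$ is negative there.

\section{Conclusions}

Radiative and collisional energy loss in a gluon plasma, together with the medium response up to full thermalization, can be simulated without branching. For the AMY rate with thermal masses, splitting outweighs merging for every pair of energies, and small-angle recoil acts as a random reset. An event requires two trajectories and contains at most three particles. The number of events needed for a given absolute accuracy does not grow with time or jet energy.

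The result has definite limits. It concerns the space-integrated one-particle distribution in a homogeneous plasma, and it does not give multi-particle correlations. Elastic scattering is treated at leading-logarithmic order, and the splitting rate is that of an infinite medium. Quarks are not included, and the argument does not carry over to them as it stands. Nuclear geometry and hadronization remain to be supplied by a generator such as~\cite{LS}. No numerical implementation is reported here. Large-angle scattering and soft quarks are the natural next steps.

\end{document}
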